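\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Level clustering and exponentially slow relaxation in the dilute two-band Wannier-Stark system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the two-band Bose-Hubbard model of resonant tunneling at low filling, for any nonzero Stark force and any interaction strength. We prove that at constant force a cloud of $N$ atoms expands by at most of order $N\ln t/\ln\ln t$ sites at long times $t$. On a ring of $L$ sites with $3\le N\le c\sqrt L$, the Floquet spectrum therefore collapses into exponentially narrow clusters, and its spacings follow neither the Wigner-Dyson nor the Poisson law. At a fixed small filling $\rho$, and uniformly in $L$, the site and band occupations of a randomly loaded lattice follow the noninteracting dynamics up to times $\exp[c\rho^{-1}\ln(1/\rho)]$ after a quench, and up to times $\exp(c/\rho)$ during a sweep across the resonances.
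\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in tilted optical lattices give direct access to resonant tunneling between Bloch bands \cite{Sias}, and they can retain a memory of their initial state for remarkably long times \cite{Scherg}. Parra-Murillo, Madro\~nero and Wimberger \cite{PMW} studied a two-band Bose-Hubbard model for this setting. For up to seven atoms at resonance, they found numerically a crossover controlled by the filling. Near unit filling the spectrum is chaotic, and a sweep of the force distributes the atoms evenly over the two bands. At low filling the spectrum is more regular and the evolved states stay localized. Later work on the model explored its thermalization numerically \cite{PMW2,Cosme}. Such calculations cannot decide whether the localized regime survives in large systems.

The same question arises for Stark many-body localization \cite{Schulz,Nieuwenburg}. Prethermal theory explains slow relaxation when the tilt exceeds all other local energy scales \cite{Abanin,Khemani}, and blocking regions have been proposed as a mechanism at weaker tilts \cite{Doggen}. For arbitrary tilt, the closest rigorous results concern a fixed number of particles. De Roeck {\it et al.} \cite{DeRoeck} proved that the spectrum is pure point, which excludes escape to infinity but does not quantify how far a cloud spreads. For fermions, Shang, Kim and Kuwahara \cite{Shang} proved confinement at all times on a half-line, where a wall blocks the downhill motion. They also showed that particles which all start at least $d$ sites apart move freely up to an error of order $Nte^{-cd}$, and they note that this does not control the limit of positive density. Indeed, a large randomly loaded lattice contains dense groups of every size, and one has to show that these do not invade their surroundings.

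In this paper we prove such a statement, with no small parameter in the Hamiltonian. A group of $n$ atoms stays within a distance proportional to $n$, and the proportionality factor grows at most logarithmically in time. This gives the regular side of the crossover of Ref.~\cite{PMW} in quantitative form, for the spectrum and, in the thermodynamic limit, for the dynamics. The underlying geometry is that of the freezing transition in dipole-conserving lattice gases \cite{Morningstar,Pozderac,Classen}, where every move has finite range and conserves the center of mass exactly. Our Hamiltonian has no such conservation law. The main new step is to replace it by the conservation of cluster energies, which we read off from a clock attached to each atom.

Section~\ref{sec:model} defines the model and the force protocols. In Sec.~\ref{sec:spec} we derive the expansion bound and its consequences for the Floquet spectrum. Section~\ref{sec:dyn} treats the dynamics at fixed filling, and Sec.~\ref{sec:concl} discusses the scope of the results. Three technical estimates are proved in the appendices.

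\section{Dilute Wannier-Stark Problem}\label{sec:model}

\subsection{The two-band model}

The Hamiltonian of Ref.~\cite{PMW}, with band index $\beta=a,b$ and Bloch frequency $\omega_B=2\pi F>0$, is
\begin{align}
H={}&\sum_{l,\beta}\Big[-\frac{J_\beta}{2}(\beta^\dagger_{l+1}\beta_l+{\rm h.c.})+\frac{W_\beta}{2}\beta_l^{\dagger2}\beta_l^2\Big]\nonumber\\
&+\sum_{l,\beta}(\omega_Bl+\Delta_g\delta_{\beta,b})\,n^\beta_l\nonumber\\
&+\omega_B\sum_{l}\sum_{|\mu|\le r_0}C_\mu(a^\dagger_{l+\mu}b_l+{\rm h.c.})\nonumber\\
&+W_x\sum_l\Big[2n^a_ln^b_l+\tfrac12(b_l^{\dagger2}a_l^2+{\rm h.c.})\Big].\label{eq:H}
\end{align}
The range $r_0\ge1$ is finite and all couplings are arbitrary real numbers.

We measure time by the Bloch phase $t=\int\omega_B\,dt'$, where $t'$ is the laboratory time. The generator is then $K=H/\omega_B$. For $N$ atoms with positions $x_j$ it reads
\begin{equation}\label{eq:K}
K=\sum_j(x_j+h_j)+\sum_{i<j}w_{ij}.
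\end{equation}
The terms $h_j$ and $w_{ij}$ have norms below a constant $\kappa$, and:
\begin{itemize}
\item[(i)] $h_j$ acts on atom $j$ and moves it by at most $r_0$ sites;
\item[(ii)] $w_{ij}$ acts on atoms $i$ and $j$, commutes with all positions, and vanishes for $|x_i-x_j|>r_0$.
\end{itemize}
Theorem 1 below uses only these properties and no exchange symmetry. It thus also covers fermions and any finite number of bands.

\subsection{The Floquet-Bloch operator and the force protocols}

The gauge transformation $\exp(it\sum_jx_j)$ removes the tilt and makes the generator translation invariant. As in Refs.~\cite{Kolovsky,PMW}, we use this form to define the model on a ring of $L$ sites. The Hilbert space then has dimension $D=\binom{N+2L-1}{N}$. For $\gcd(N,L)=1$ it splits into $L$ quasimomentum sectors of dimension $\mathcal N_s=D/L$.

{\it Constant force}: $F>0$ is arbitrary and may be resonant. The Floquet-Bloch operator $U_B$ is the propagator on the ring up to $t=2\pi$. We write its eigenvalues as $e^{-2\pi iE}$, with quasienergies $E$ defined modulo 1.

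{\it Sweep}: $F=f(t'/\Delta T)$, where $f$ is a fixed positive real-analytic function on $[0,1]$ and the duration $\Delta T$ is arbitrary. This includes linear ramps through any number of resonances. Let $\Theta$ be the total Bloch phase, so that $0\le t\le\Theta$. By the inverse function theorem, $1/\omega_B$ is a fixed analytic function of $t/\Theta$. Hence $h_j(t)$ and $w_{ij}(t)$ are analytic within a distance $c\Theta$ of $[0,\Theta]$. After enlarging $\kappa$, their norms there are at most $\kappa$ and their derivatives at most $\kappa/\Theta$. On the rest of the real axis we continue them by constants.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on the couplings and on $F$ or $f$. In particular, they are independent of $N$, $L$, $t$, $\Delta T$ and the filling.

\section{Confinement and spectral properties of the two-band system}\label{sec:spec}

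\subsection{The expansion bound and the clock approach}\label{sec:clock}

In what follows $k\ge C$ is an integer length that we are free to choose. For a set $I$ of atoms we write $x_I=\sum_{i\in I}x_i$.

{\it Theorem 1}: Consider $N$ atoms on the infinite lattice and a real number $z$. Let the normalized initial state $\psi$ be supported on configurations with
\begin{equation}\label{eq:init}
\sum_{i\in I}(x_i-z)\ge7k|I|^2\quad\text{for all }I .
\end{equation}
For a sweep, assume also $k\ge CN$. Then the probability of finding any atom to the left of $z+3k$ at time $t\ge0$ is at most
\begin{equation}\label{eq:main}
CN^4(1+t)\,k^{-ck}.
\end{equation}
The same holds with left and right exchanged.

Condition (\ref{eq:init}) is met if all atoms start to the right of $z+7kN$. At constant force we may take $k$ of order $\ln(Nt)/\ln\ln(Nt)$ for large $Nt$. With high probability, a cloud of any shape and density then grows by at most $CN\ln(Nt)/\ln\ln(Nt)$ sites.

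The mirror statement follows by reflection and complex conjugation, which together preserve the form (\ref{eq:K}). The proof never uses that positions are integers, so we set $z=0$. It rests on giving each atom its own time, a device borrowed from multi-time wave functions \cite{Lienert}.

{\it Clocks}: Let $\tau=\sqrt k$ and $s=(s_1,\dots,s_N)\in[-\tau,\tau]^N$. Atom $j$ runs until the time $t_j=t+\tau+s_j$ and then stops. The generator at time $u$ is
\begin{equation}\label{eq:Kus}
\sum_j\big[x_j+h_j(u-s_j)\big]+\sum_{i<j}w_{ij}\Big(u-\frac{s_i+s_j}2\Big),
\end{equation}
where the sums contain only the atoms still running. At constant force the time arguments play no role. Let $R_t(s)$ be the propagator from $0$ to $t$, and $S_t(s)$ the one from $t$ to $t+2\tau$. The physical propagator is $R_t(0)$.

We now treat $s\in\mathbb R^N$ as a quantum coordinate, with momenta $q_j=i\partial/\partial s_j$ and $q_I=\sum_{i\in I}q_i$. Define the unit vector
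\begin{equation}
\Psi_t(s)=\Phi(s)\,S_t(s)R_t(s)\psi,\qquad\Phi(s)=\prod_j\phi(s_j).
\end{equation}
The normalized profile $\phi$ vanishes outside $[-\tau,\tau]$, and inside
\begin{equation}\label{eq:phi}
\phi(s_j)\propto\cos^p\frac{\pi s_j}{2\tau},\quad p=\Big\lfloor\frac{k\sigma}8\Big\rfloor,\quad\sigma=\frac{\ln k}{4r_0}.
\end{equation}

Increasing $t$ postpones each stop. At $t_j$ this inserts the terms of (\ref{eq:Kus}) that contain atom $j$. Since $x_j$ commutes with the later evolution,
\begin{align}
i\partial_t\Psi_t&=\sum_j(x_j+A_j)\Psi_t,\label{eq:eom}\\
A_j&=V_j\Big[h_j+\sum_{l:\,s_l>s_j}w_{jl}\Big]V_j^\dagger .
\end{align}
The bracket is evaluated at $u=t_j$, and $V_j$ is the propagator from $t_j$ to $t_j+2\tau$. This formula defines $A_j$ for all $s\in\mathbb R^N$. It satisfies $\|A_j\|\le\kappa N$ and depends on $s$ only through the differences $s_l-s_j$.

Since $\tau\ll k$, these operators are almost local on the scale $k$. We set $\epsilon=k^{-ck}$ with $c$ small and assume $N\epsilon\le1$, as otherwise (\ref{eq:main}) is trivial. Appendix~\ref{app:local} proves the following.

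{\it Lemma 1}: Let $Z$ be $A_j$, or a propagator of (\ref{eq:Kus}) over a time at most $C\tau$, possibly with some pair terms deleted. There is an approximation $\tilde Z$, with error at most $CN^2\epsilon$ for $A_j$ and $2N\epsilon$ for a propagator, whose blocks $\tilde Z(x',x)$ between position configurations have three properties.
\begin{itemize}
\item[(a)] They vanish unless $|x'_l-x_l|\le k$ for all $l$.
\item[(b)] If two complementary sets of atoms are more than $2k$ apart in $x$ or in $x'$, the block is unchanged when the pair terms between the sets are deleted.
\item[(c)] In the situation of (b), $\tilde A_j(x',x)$ depends on $s$ only through $s_l-s_j$ with $l$ in the same set as $j$.
\end{itemize}

\subsection{Cluster energies and an almost conserved projector}

Call a nonempty set $I$ a {\it $d$-cut} of the configuration $x$ if $x_l-x_i>d$ for all $i\in I$ and $l\notin I$. The set of all atoms is always a cut. The $2k$-cuts are nested and divide the atoms into {\it clusters}, within which neighboring atoms are at most $2k$ apart. We define two projectors, both functions of the commuting variables $x$ and $q$, by the conditions
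\begin{align}
\Pi:&\quad|q_\Gamma-x_\Gamma|\le k|\Gamma|^2\ \text{ for all clusters }\Gamma,\\
G:&\quad q_I\ge5k|I|^2\ \text{ for all $2k$-cuts }I.\label{eq:G}
\end{align}
The inequality in $\Pi$ extends to unions of clusters. Physically, $q_\Gamma$ measures the energy of the cluster, less the work done on it by the sweep. This should be close to its Stark energy $x_\Gamma$, as Appendix~\ref{app:energy} confirms.

{\it Lemma 2}: Set $\Lambda=N$ at constant force, and $\Lambda=2^{N/2}$ for a sweep with $k\ge CN$ and $\Theta\ge C\tau$. Then, for every $\psi$ and $t$,
\begin{equation}\label{eq:typ}
\|(1-\Pi)\Psi_t\|\le CN\Lambda\epsilon .
\end{equation}

For shorter sweeps, $\Theta<C\tau$, Theorem 1 follows at once from Lemma 1(a), so we may assume (\ref{eq:typ}).

{\it Narrow cuts are redundant}: We claim that on the range of $\Pi$ the inequalities (\ref{eq:G}) for the $4k$-cuts imply those for all $2k$-cuts. Let $I$, with $|I|=m$, be a $2k$-cut but not a $4k$-cut. Let $I_-\subset I\subset I_+$ be the nearest $4k$-cuts, with $I_-$ possibly empty. Put $A=I\setminus I_-$ and $B=I_+\setminus I$, of sizes $a$ and $b$. Neighboring atoms in $A\cup B$ are at most $4k$ apart, so $x_B/b-x_A/a\le4k(a+b)$. Both sets are unions of clusters, and hence $q_B/b-q_A/a\le5k(a+b)$. Therefore
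\begin{align}
q_I&=\frac{b\,q_{I_-}+a\,q_{I_+}}{a+b}-\frac{ab}{a+b}\Big(\frac{q_B}b-\frac{q_A}a\Big)\nonumber\\
&\ge5k(m^2+ab)-5kab=5km^2 .
\end{align}

{\it Wide cuts are conserved}: Let $x$ and $x'$ differ by at most $k$ in each coordinate, and write $G_x$ and $\Pi_x$ for the projectors at fixed $x$. Let $G_{xx'}$ impose (\ref{eq:G}) for the sets that are $2k$-cuts of both configurations. These sets include every $4k$-cut of either one. The redundancy just shown gives
\begin{equation}
G_x\Pi_x=G_{xx'}\Pi_x,\qquad\Pi_{x'}G_{x'}=\Pi_{x'}G_{xx'} .
\end{equation}
If $I$ is a $2k$-cut of $x$, Lemma 1(c) shows that $\tilde A_j(x',x)$ is invariant under a common shift of the $s_i$ with $i\in I$. It thus commutes with all functions of these $q_I$, and in particular with $G_{xx'}$. Block by block we obtain the exact identity
\begin{equation}\label{eq:exact}
\Pi\,[\tilde A_j,G]\,\Pi=0 .
\end{equation}
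The positions commute with $G$. Equations (\ref{eq:eom}), (\ref{eq:typ}) and (\ref{eq:exact}) then yield
\begin{align}
\Big|\frac d{dt}\langle\Psi_t|G|\Psi_t\rangle\Big|&\le\sum_j\Big[2\|A_j-\tilde A_j\|\nonumber\\
&\qquad+4\|\tilde A_j\|\,\|(1-\Pi)\Psi_t\|\Big]\nonumber\\
&\le CN^3\Lambda\epsilon .\label{eq:rate}
\end{align}

{\it Initial and final states}: By (\ref{eq:init}) and Lemma 1(a), the vector $\Phi\tilde S_0\psi$ is supported where $x_I\ge6k|I|^2$ for all $I$. There $\Pi$ implies $G$, so $\|(1-G)\Psi_0\|\le CN\Lambda\epsilon$.

Conversely, on the range of $G\Pi$ the leftmost cluster, of $n$ atoms say, has $x_\Gamma\ge4kn^2$. Its mean position is at least $4kn$ and its diameter at most $2k(n-1)$. All atoms therefore lie at or beyond $4k$.

Let $\eta(s)$ be the component of $R_t(s)\psi$ with some atom to the left of $3k$. Up to an error $2N\epsilon$, the unitary $S_t(s)$ cannot carry such an atom to $4k$. Integrating (\ref{eq:rate}) we find
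\begin{equation}\label{eq:avg}
\int\Phi(s)^2\|\eta(s)\|^2\,ds\le CN^3\Lambda(1+t)\epsilon .
\end{equation}
At constant force $\eta$ is independent of $s$, and this is (\ref{eq:main}).

{\it Removing the delays in a sweep}: For complex $|s_j|\le2/N^2$ the generator of $R_t(s)$ changes by at most $C/\Theta$. Thus $\eta$ is analytic and bounded by $C$ in this polydisc. On the real cube $|s_j|\le1/N^2$ it differs by at most $C2^{-k^2}$ from its Taylor polynomial of total degree below $k^2$. Expand this polynomial in products of Legendre polynomials. Since $\sum_{n<k^2}(2n+1)=k^4$, the Cauchy-Schwarz inequality bounds its squared norm at $s=0$ by $k^{4N}$ times its mean square on the cube. The cube has volume at least $k^{-2N}$, and $\Phi^2\ge k^{-CN}$ on it. Hence
\begin{equation}
\|\eta(0)\|^2\le k^{CN}\Big[\int\Phi^2\|\eta\|^2ds+2^{-k^2}\Big].
\end{equation}
When $k/N$ exceeds a large constant, the factors $k^{CN}$ and $\Lambda$ are absorbed by decreasing $c$ in $\epsilon$. This completes the proof of Theorem 1.

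\subsection{Decomposition into independent blocks}\label{sec:blocks}

Take any Fock state on the ring, with $14kN<L$. Surround each atom by a half-open arc of length $14k$ centered on it. Whenever two arcs carrying $n_1$ and $n_2$ atoms overlap, replace them by one arc of length $14k(n_1+n_2)$ centered at the common center of mass. This is the pooling rule of isotonic regression \cite{Ayer}. It ends with disjoint arcs, which we call {\it blocks}. A block with $n$ atoms has $14kn$ sites.

The atoms of each arc satisfy (\ref{eq:init}), with $z$ its left end. This is clear for one atom. In a merger of arcs with left ends $z_1$ and $z_2$, set $\delta_i=z_i-z$. Overlap implies
\begin{equation}
\delta_1=\frac{n_2\,(z_1+14kn_1-z_2)}{n_1+n_2}\ge0,
\end{equation}
and likewise $\delta_2\ge0$. Moreover $n_1\delta_1+n_2\delta_2=14kn_1n_2$. If $I$ takes $m_i\le n_i$ atoms from arc $i$, then $m_1\delta_1+m_2\delta_2\ge14km_1m_2$, which is the cross term needed in (\ref{eq:init}). The mirror condition holds at the right end by symmetry.

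{\it Theorem 2}: Let $\psi(t)$ evolve from a Fock state with $14kN<L$. Let $\psi^{\rm cut}(t)$ be the evolution in which all hopping across the ends of the blocks is deleted. For a sweep, assume $k\ge Cn$ for every block. Then
\begin{equation}\label{eq:fact}
\|\psi(t)-\psi^{\rm cut}(t)\|\le CN^3(1+t)^2k^{-ck}.
\end{equation}

{\it Proof}: Let $\psi_\alpha(t)$ describe the $n_\alpha$ atoms of block $\alpha$ evolving alone on the infinite lattice, in the gauge of the ring. Let $Q_\alpha$ require that all of them lie in the block, at least $k$ from its ends. The product $\bigotimes_\alpha Q_\alpha\psi_\alpha(t)$ in Fock space has the correct initial value. It solves both the full and the cut Schr\"odinger equation, up to a remainder of norm at most $\sum_\alpha\|[K,Q_\alpha]\psi_\alpha\|$. The commutator has norm at most $2\kappa n_\alpha$, and it annihilates configurations with all atoms at least $3k$ inside the block. Theorem 1 bounds the remainder by $CN^3(1+t)^{1/2}k^{-ck}$. Integration in time gives (\ref{eq:fact}).

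\subsection{Level clustering and absence of quantum chaos}

For $N$ up to order $\sqrt L$, the blocks outlive the Heisenberg time. They then determine the spectrum on the scale of the mean level spacing $1/\mathcal N_s$.

{\it Theorem 3}: At constant force there is a $c_0>0$ with the following property. If $3\le N\le c_0\sqrt L$ and $\gcd(N,L)=1$, then in every quasimomentum sector all but a fraction $CL^{-1/2}$ of the nearest-neighbor quasienergy spacings are at most
\begin{equation}\label{eq:spacing}
e^{-c\sqrt L\ln L}/\mathcal N_s .
\end{equation}

{\it Proof}: Choose $k=\lceil\sqrt L\rceil$. Inside a block the gauge transformation can be undone, so the cut dynamics over one period is generated by a static matrix. For $n$ atoms its dimension is
\begin{equation}\label{eq:dim}
\binom{28kn+n-1}{n}\le(80k)^n .
\end{equation}
Translating the block shifts its eigenvalues by an integer, so modulo 1 they depend only on $n$. There are fewer than $2^N$ ways to split $N$ into block sizes. The quasienergies of all possible cut systems therefore lie in one set $\Sigma$ with $|\Sigma|\le(160k)^N$.

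Let $E$ be a quasienergy of $U_B$ at a distance $\gamma>0$ from $\Sigma$ modulo 1. Its eigenvector has overlap at least $D^{-1/2}$ with some Fock state $\psi$. The vector
\begin{equation}
\frac1m\sum_{j=0}^{m-1}e^{2\pi ijE}\,U_B^j\psi
\end{equation}
has the same overlap. With the cut dynamics in place of $U_B$, its norm would be at most $1/(2m\gamma)$. By Theorem 2, for some $c_1>0$,
\begin{equation}
D^{-1/2}\le\frac1{2m\gamma}+Cm^2k^{-c_1k}.
\end{equation}
Take $m=\lceil k^{c_1k/4}\rceil$ and note that $D\le(2L)^N\le k^{3c_0k}$. For small $c_0$ the last term is below $D^{-1/2}/2$, so $\gamma\le D^{1/2}/m$. The whole spectrum thus lies in $|\Sigma|$ intervals, each no wider than (\ref{eq:spacing}).

At most $|\Sigma|$ spacings in a sector can exceed this width. Since $D\ge(2L/N)^N$,
\begin{equation}
|\Sigma|/\mathcal N_s\le L\,\big(160N/\sqrt L\big)^N .
\end{equation}
The logarithm of the right side is convex in $N$, so it suffices to check $N=3$ and $N=c_0\sqrt L$. Both give at most $CL^{-1/2}$ if $c_0\le1/320$. This proves the theorem.

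In units of the mean spacing, the spacing distribution therefore tends to a delta function at zero. The nearly Poissonian statistics seen at low filling in Ref.~\cite{PMW} cannot persist when $L$ grows at fixed $N$. Wigner-Dyson statistics requires at least of order $\sqrt L$ atoms, whatever the fixed interaction strength.

\section{Localization in Hilbert Space}\label{sec:dyn}

\subsection{Spreading of Fock states}

Theorem 2 bounds the inverse participation ratio $\xi$ in the Fock basis, that is, the sum of the squared probabilities of the Fock states. Take a constant force, any initial Fock state, and $k$ a large multiple of $\ln(Nt)/\ln\ln(Nt)$, with $Nt$ large and $t\ge1$. If $14kN<L$, then by (\ref{eq:fact}) and (\ref{eq:dim}) at least half of the probability is carried by at most $(80k)^N$ Fock states. Hence $\xi\ge\frac14(80k)^{-N}$. Compared with the random-matrix value $2/D$,
\begin{equation}
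\frac{\xi}{2/D}\ge\frac18\Big(\frac{L}{40kN}\Big)^N .
\end{equation}
The state remains exponentially far from ergodic as long as $kN/L\le1/80$. Here $k$ still grows slowly with $N$. For local observables this dependence can be removed.

\subsection{Relaxation at fixed filling}

{\it Initial condition}: Each site of the ring is loaded independently, with probability $\rho$, by one atom in the lower band. We write $\mathbb E$ for the average over loadings. The symbol $\langle\cdot\rangle_0$ denotes an expectation value for the same loading and force, with $W_{a}=W_b=W_x=0$.

{\it Theorem 4}: Let $T=t+1/\rho+16$ and
\begin{equation}
\ell=\begin{cases}\ln T/\ln\ln T&\text{at constant force},\\ \ln T&\text{for a sweep}.\end{cases}
\end{equation}
For every $L$, $\rho$ and $t$, and every site $l$ and band $\beta$,
\begin{equation}\label{eq:thermo}
\mathbb E\,\big|\langle n^\beta_l(t)\rangle-\langle n^\beta_l(t)\rangle_0\big|\le C\rho^2\ell .
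\end{equation}

{\it Proof}: Appendix~\ref{app:cone} shows that a ring with $L>T^5$ can be replaced by one with $\lfloor T^5\rfloor$ sites, at a cost $CT^{-2}\le C\rho^2$. We may thus assume $L\le T^5$. Take $k=\lceil C_1\ell\rceil$, with $C_1$ so large that the factor $k^{-ck}$ in (\ref{eq:fact}) is below $T^{-30}$. For a sweep we also require that Theorem 2 cover blocks of up to $8\ln T$ atoms. Put $\lambda=56ek\rho$. The left side of (\ref{eq:thermo}) never exceeds $2\rho$, so we may assume $\lambda\le1/e$.

Call an atom {\it crowded of order} $n\ge2$ if at least $n-1$ other atoms lie within a distance $14kn$. For a given atom this has probability at most
\begin{equation}
\binom{28kn}{n-1}\rho^{n-1}\le\lambda^{n-1}.
\end{equation}
The number $N_c$ of atoms crowded of some order therefore obeys $\mathbb EN_c\le2\lambda\rho L$. The probability that any atom is crowded of an order above $8\ln T$ is at most $CT^{-3}$. We claim that outside this event
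\begin{equation}\label{eq:sum}
\sum_{l,\beta}\big|\langle n^\beta_l\rangle-\langle n^\beta_l\rangle_0\big|\le2N_c+CT^{-3}.
\end{equation}

For $N\le1$ the left side vanishes. If $N\ge2$ and $14kN\ge L$, all atoms are crowded and (\ref{eq:sum}) is trivial. Otherwise we form the blocks of Sec.~\ref{sec:blocks}. Every atom in a block of $n\ge2$ atoms is crowded of order $n$, so Theorem 2 applies. We use it for both the interacting and the free system. Passing to the cut evolutions changes the left side of (\ref{eq:sum}) by at most $CN^4T^2k^{-ck}\le CT^{-3}$. Blocks with one atom evolve identically in the two systems, and the other blocks contribute at most $2N_c$. This proves (\ref{eq:sum}).

On the exceptional event the sum is at most $2L$. Averaging and using translation invariance, we bound the left side of (\ref{eq:thermo}) by $4\lambda\rho+CT^{-3}\le C\rho^2\ell$, as claimed.

{\it Interband transfer}: Let $M=\sum_ln^b_l$ be the manifold number of Ref.~\cite{PMW}. Let $p_1(t)$ be the probability that a single atom, started on one site in the lower band, is found in the upper band. Summing (\ref{eq:thermo}) over the sites gives
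\begin{equation}\label{eq:M}
\Big|\frac{\mathbb E\langle M(t)\rangle}{\rho L}-p_1(t)\Big|\le C\rho\,\ell .
\end{equation}
At low filling, the cascade of many-body Landau-Zener events thus reproduces the single-particle transfer probability. If $p_1$ differs from $1/2$ by a fixed amount, a sweep can reach the equilibrium value $M=N/2$ only when
\begin{equation}
\Delta T\ge\exp(c/\rho).
\end{equation}
At constant force and small $\rho$, the mean deviation in (\ref{eq:thermo}) stays below any fixed fraction of the density for all
\begin{equation}
t\le\exp\big[c\,\rho^{-1}\ln(1/\rho)\big].
\end{equation}
In these two bounds $c$ also depends on the chosen tolerance, but not on $L$.

\section{Conclusions}\label{sec:concl}

We have shown that the localized regime of the two-band Wannier-Stark system persists in the thermodynamic limit, for times at least exponential in the inverse filling. This holds at resonance, for every nonzero force and interaction strength, and during sweeps. The mechanism is that the energy on one side of a wide gap is conserved, while convexity makes the constraints at narrow gaps redundant. A dense group can then claim only a region proportional to its size. The same mechanism makes the Floquet levels cluster for $N\le c_0\sqrt L$.

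Our results are lower bounds on the relaxation time and on the number of atoms needed for chaos. We have not proved that the system thermalizes at later times, nor that the spectrum is chaotic near unit filling, where the evidence remains numerical \cite{PMW,PMW2}. The constants are not optimized and give no quantitative prediction for the small lattices simulated so far. In an experiment, Eq.~(\ref{eq:M}) could be tested by band mapping after a sweep, as a function of the filling and the sweep time.

\appendix

\section{Locality over short times}\label{app:local}

We prove Lemma 1. Here and below we use a standard fact. If a bounded, possibly non-Hermitian term $\delta K(u)$ is added to a Hermitian generator, the propagator and its inverse have norm at most $\exp\int\|\delta K\|\,du$.

Inside all propagators multiply $h_l$ by a complex number $y_l$, and read $V_j^\dagger$ as $V_j^{-1}$. The resulting function $Z(y)$ is entire, with
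\begin{equation}
\|Z(y)\|\le Z_0\exp\Big(C\tau\sum_l|y_l-1|\Big),
\end{equation}
where $Z_0=1$ for a propagator and $Z_0=\kappa N$ for $A_j$. Let $\nu=\lfloor k/2r_0\rfloor$. Define $\tilde Z$ as the sum of the Taylor coefficients at $y=0$ that have degree below $\nu$ in every variable. For one variable, the discarded coefficients sum to
\begin{equation}
\frac1{2\pi i}\oint_{|y_l|=\sqrt k}\frac{Z(y)\,dy_l}{y_l^\nu\,(y_l-1)} .
\end{equation}
By inclusion and exclusion, $Z-\tilde Z$ is a signed sum of iterated integrals of this type over nonempty sets of variables, with the other variables set to 1. Each integration contributes a factor of at most $2k^{-\nu/2}e^{Ck}\le\epsilon$. Hence
\begin{equation}
\|Z-\tilde Z\|\le Z_0\big[(1+\epsilon)^N-1\big]\le2Z_0N\epsilon .
\end{equation}

The retained coefficients are Dyson integrals with at most $\nu$ factors $h_l$ for each $l$, counting the explicit $h_j$ in $A_j$. All other factors commute with the positions. Each atom therefore travels a total distance of at most $k/2$, which gives (a). Two sets more than $2k$ apart at either end remain more than $k\ge r_0$ apart throughout, so their interaction never acts. This gives (b). Once that interaction is deleted, $V_j(y)$ is a tensor product. The factor belonging to the set without $j$ cancels in $A_j(y)$ for every $y$, which gives (c).

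\section{Cluster energies}\label{app:energy}

We prove Lemma 2 by a complex shift of the type introduced by Combes and Thomas \cite{Combes}. Fix a set $\Gamma$ of $n$ atoms, and let $F_\Gamma$ project on $|q_\Gamma-x_\Gamma|>kn^2$. Let $S^\Gamma=S_\Gamma\otimes S_{\Gamma^c}$ be $S_t$ without the interaction between $\Gamma$ and its complement. Let $\chi(s)$ be $R_t(s)\psi$ or any unit vector independent of $s$. We first show that
\begin{equation}\label{eq:tail}
\|F_\Gamma\,\Phi S^\Gamma\chi\|\le2^{-p}\le\epsilon .
\end{equation}

Write $s_\zeta$ for $s$ with $\zeta$ added to the components in $\Gamma$. Then
\begin{equation}\label{eq:deriv}
(q_\Gamma-x_\Gamma)^p\,\Phi S^\Gamma\chi=(i\partial_\zeta)^p\big[\Phi(s_\zeta)\,\Xi(\zeta)\big]_{\zeta=0},
\end{equation}
with $\Xi(\zeta)=e^{i\zeta x_\Gamma}S^\Gamma(s_\zeta)\chi(s_\zeta)$. No boundary terms arise, because $\phi$ vanishes to order $p$ at $\pm\tau$.

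For $s$ inside the cube and small real $\zeta$, the shift translates the generator of $S_\Gamma$ in time. Thus $S_\Gamma(s_\zeta)=S_\Gamma(s)Y(\zeta)$, where $Y$ propagates the atoms of $\Gamma$, all running, from $t-\zeta$ to $t$. Apart from the unitary $S_{\Gamma^c}(s)$, the vector $\Xi$ is a product of three factors. Each extends analytically to $|\zeta|\le\sigma/n^2$, where $e^{r_0|\zeta|}\le k^{1/4}$.
\begin{itemize}
\item[(i)] In $e^{i\zeta x_\Gamma}S_\Gamma(s)e^{-i\zeta x_\Gamma}$, each $h_j$ changes by at most $C|\zeta|k^{1/4}$ during a time at most $2\tau$. The norm is at most $\exp(C\sigma k^{3/4})$.
\item[(ii)] The Dyson series of $e^{i\zeta x_\Gamma}Y(\zeta)$ is an ordered exponential along the segment from $0$ to $\zeta$. Its integrand at $u$ is the bounded part of the generator at time $t-u$, conjugated by $e^{i(\zeta-u)x_\Gamma}$. The norm is at most $\exp[C|\zeta|(nk^{1/4}+n^2)]\le\exp(C\sigma k^{1/4})$.
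\item[(iii)] The vector $\chi(s_\zeta)$ depends on $\zeta$ only in a sweep. There at most $nN$ terms of the generator change, each by at most $\kappa|\zeta|/\Theta$, during a time at most $\Theta$. The norm is at most $\exp(C\sigma N)$.
\end{itemize}
Since $p=\lfloor k\sigma/8\rfloor$, we obtain $\|\Xi(\zeta)\|\le2^p$ when $k$, and for a sweep $k/N$, is large enough. Cauchy's estimate gives $\|\Xi^{(m)}(0)\|\le2^p(kn^2/8)^m$ for $m\le p$.

On its support, $\phi$ is a trigonometric polynomial with frequencies at most $\pi p/2\tau\le k/8$, periodic or antiperiodic over $2\tau$. Parseval's identity gives $\|\phi^{(m)}\|\le(k/8)^m$ for $m\le p$. The $m$-th $\zeta$ derivative of $\Phi(s_\zeta)$ therefore has norm at most $(nk/8)^m$. By the Leibniz rule, (\ref{eq:deriv}) has norm at most $2^p(kn^2/4)^p$. Markov's inequality yields (\ref{eq:tail}).

Now let $P_\Gamma$ project on the configurations in which $\Gamma$ is a cluster, so that $1-\Pi\le\sum_\Gamma P_\Gamma F_\Gamma$. The vector $\tilde\Psi=\Phi\tilde S_tR_t\psi$ differs from $\Psi_t$ by at most $2N\epsilon$. Lemma 1(b) gives $P_\Gamma\tilde S_t=P_\Gamma\tilde S^\Gamma$, and with (\ref{eq:tail}) we find $\|P_\Gamma F_\Gamma\tilde\Psi\|\le3N\epsilon$. Summing the squares over the $2^N$ sets proves the lemma for sweeps.

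At constant force, $R_t\psi$ is independent of $s$. Let $P'_\Gamma$ project on the configurations that lie, coordinate by coordinate, within $k$ of one selected by $P_\Gamma$. Then $P_\Gamma\tilde S_t=P_\Gamma\tilde S^\Gamma P'_\Gamma$, and hence
\begin{equation}
\|P_\Gamma F_\Gamma\tilde\Psi\|\le3N\epsilon\,\|P'_\Gamma R_t\psi\| .
\end{equation}
In a configuration selected by $P'_\Gamma$, the set $\Gamma$ is a $0$-cut or the difference of two $0$-cuts. There are at most $N^2$ such sets, so $\sum_\Gamma P'_\Gamma\le N^2$. This proves the lemma with $\Lambda=N$.

\section{Reduction to a ring of polynomial size}\label{app:cone}

We need only a crude light cone. We obtain it by the method of Refs.~\cite{Kuwahara,Lemm}, which combines moment bounds with a truncation of the occupations. Theorem 4 is trivial for $T\le C$, since then $\rho\ge1/C$, so let $T$ be large.

For a site $y$, put $g(x)=e^{-{\rm dist}(x,y)/T}$ and $\mathcal M=1+\sum_jg(x_j)$. A hop of atom $j$ changes $g(x_j)$ and $\mathcal M$ by bounded factors, and it changes $\mathcal M^m$ by at most $C_mT^{-1}g(x_j)\mathcal M^{m-1}$. The Cauchy-Schwarz inequality gives
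\begin{equation}
\Big|\frac d{dt}\langle\mathcal M^m\rangle\Big|\le\frac{C_m}T\sum_j\langle g(x_j)\mathcal M^{m-1}\rangle\le\frac{C_m}T\langle\mathcal M^m\rangle .
\end{equation}
Initially $\mathcal M\le CT$ for every loading. The total occupation $n_y$ of the site thus obeys $\langle n_y^m\rangle\le C_mT^m$ up to time $T$.

Let $\mathcal W$ be the set of sites within $T^4$ of $l$. For each hopping term between sites $y$ and $y'$ that touches $\mathcal W$, multiply it by the projector on $n_y+n_{y'}\le T^2$, with which it commutes. Applied to the exact state, the discarded part has norm at most
\begin{equation}
CT^{-20}\|(n_y+n_{y'})^{11}\psi(t)\|\le CT^{-9}.
\end{equation}
There are at most $CT^4$ such terms, so by Duhamel's formula the state changes by at most $CT^{-4}$. We also replace $n^\beta_l$ by $O=\min(n^\beta_l,T^2)$. Together, the two replacements change the expectation value by at most $CT^{-2}$.

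The hopping terms touching $\mathcal W$ now have norm at most $CT^2$, and the on-site terms can be removed by passing to the interaction picture. The Lieb-Robinson iteration \cite{LR,NSY} shows that the Heisenberg operator $O(t)$ differs from the one evolved with the terms inside $\mathcal W$ by at most
\begin{equation}
C\|O\|\sum_{m\ge T^4/r_0}\frac{(CT^3)^m}{m!}\le T^{-2}.
\end{equation}
Up to $CT^{-2}$, the value of $\langle n^\beta_l(t)\rangle$ is therefore a function of the loading in $\mathcal W$ alone, and this function is the same for all $L\ge\lfloor T^5\rfloor$. The same argument applies to $\langle n^\beta_l(t)\rangle_0$.

\end{document}
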